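\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\codim}{\operatorname{codim}}
\def\K{\mathbb{K}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof that a large subspace is spanned by its matrices of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be any field and let $n \geq p>r \geq 1$. De Seguins Pazzis proved that a linear subspace of $\Mat_{n,p}(\K)$
whose codimension is less than $n$ and at most $\binom{r+2}{2}-2$ is spanned by its rank $r$ matrices.
We give a short proof from first principles, based on deleting a row. It needs neither the case of equality in the affine
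Flanders theorem nor the generalized Gerstenhaber theorem, and it yields the latter as a by-product.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field of any cardinality and characteristic, $\Mat_{n,p}(\K)$ is the space of $n \times p$ matrices over $\K$,
and $\Mat_n(\K):=\Mat_{n,n}(\K)$. Affine subspaces are non-empty by convention.
Multiplying a subspace on either side by an invertible matrix gives an \emph{equivalent} subspace, with the same codimension and the same ranks.

Our subject is the main theorem of de Seguins Pazzis's article \cite{dSP} (Theorem 5 there).

\begin{theo}\label{main}
Let $n \geq p$ and $r \in \lcro 1,p-1\rcro$. Every linear subspace $V$ of $\Mat_{n,p}(\K)$ that satisfies
$$\codim V<n \quad \text{and} \quad \codim V \leq \binom{r+2}{2}-2$$
is spanned by its rank $r$ matrices.
\end{theo}

\noindent As in \cite{dSP}, it will follow from two known statements on affine subspaces, one for each hypothesis.

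\begin{prop}\label{full}
Let $n>r \geq 1$, and let $\calV$ be an affine subspace of $\Mat_{n,r}(\K)$ with $0 \notin \calV$ and $\codim \calV \leq n$.
Then $\calV$ contains a rank $r$ matrix.
\end{prop}

\begin{theo}\label{low}
Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$, and let $k$ be the least rank of its elements. Then $\codim \calV \geq \binom{k+1}{2}$.
\end{theo}

All the difficulty lies in these two statements, and their proofs are what we simplify.

Proposition \ref{full} belongs to the case of equality in the theorem of Dieudonn\'e, Flanders and Meshulam
\cite{Dieudonne,Flanders,Meshulam}, which \cite{dSP} quotes in the affine form of \cite{dSPaff}.
Later proofs are in \cite{dSPdiv,dSPSchur}; see also \cite{Wigderson} for the inequality alone, for linear subspaces.
These works on the case of equality determine all the extremal spaces. We observe that no classification is needed when $n>r$:
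either a row can be deleted, which reduces us to the inequality, or the rows can be chosen greedily.
The inequality itself is a direct consequence of Gaussian elimination.

Theorem \ref{low} is due to Meshulam \cite{Meshulam2} for square matrices over the reals or an algebraically closed field,
and to \cite{dSP} in general. There it is deduced from a generalization of Gerstenhaber's theorem \cite{Gerstenhaber},
found independently by Quinlan \cite{Quinlan}. That route takes three inductions, the innermost of which produces matrix units
that are then arranged in a cycle; this step is repeated in \cite{dSPnonsing}. Another proof of the generalized Gerstenhaber theorem
\cite{dSPAtk} relies on Atkinson's theorem on primitive spaces and requires a large field.
We use one induction on the rank, and replace the construction of the cycle by the evaluation of one determinant.

Several ingredients are borrowed. The reduction to affine subspaces, the restriction to a block and the statement of Lemma \ref{row}
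(an affine form of \cite[Proposition 10]{dSP}) come from \cite{dSP}. The spaces $R_i$ below are used there and in \cite{dSPdiv,dSPSchur}.
Arguing on pivot positions, as in Lemma \ref{ineq}, goes back to \cite{Meshulam}, and the rearrangement used in that lemma is folklore.
That a multi-affine determinant with no zero is constant is familiar from matrix completion problems, see for example \cite{BHZ}.

Section \ref{proofs} contains the whole proof of Theorem \ref{main} and quotes no result.
Section \ref{complements}, which is not needed for it, recovers the companion theorems of \cite{dSP}.

\section{Proving the main theorem}\label{proofs}

Let $\calV$ be an affine subspace of $\Mat_{n,p}(\K)$. For $i \in \lcro 1,n\rcro$, let $R_i=R_i(\calV)$ be the linear subspace of $\Mat_{1,p}(\K)$
formed by the rows $u$ such that adding $u$ to the $i$-th row maps $\calV$ into itself. We use three facts.
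The first is the definition, and the other two are instances of the rank theorem.
\begin{itemize}
\item[(a)] If some matrix of $\calV$ has rows $a_1,\dots,a_n$, then $\calV$ contains every matrix with rows in $a_1+R_1,\dots,a_n+R_n$, respectively.
\item[(b)] Deleting the $i$-th row maps $\calV$ onto an affine subspace of $\Mat_{n-1,p}(\K)$ with codimension $\codim \calV-\codim R_i$.
\item[(c)] If $\calV$ meets a linear subspace $E$, then $\calV \cap E$ has codimension at most $\codim \calV$ in $E$.
\end{itemize}

\subsection{Proof of Proposition \ref{full}}

We begin with the classical inequality.

\begin{lemma}\label{ineq}
If $n \geq r \geq 1$, every affine subspace of $\Mat_{n,r}(\K)$ with codimension less than $n$ contains a rank $r$ matrix.
\end{lemma}

\begin{proof}
Solving the equations of the subspace gives a set $B$ of fewer than $n$ positions such that the entries outside $B$ can be prescribed at will.
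Permuting rows and columns, we can bring $B$ strictly below the diagonal. Indeed, if $B \neq \emptyset$, put first a row that misses $B$
and a column that meets $B$; the remaining $(n-1) \times (r-1)$ array holds fewer than $n-1$ positions of $B$, and we repeat the process in it.
Now prescribe $1$ on the diagonal and $0$ above it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{full}]
Suppose first that $\codim R_i \geq 2$ for some $i$. By (b), deleting the $i$-th row leaves a subspace of $\Mat_{n-1,r}(\K)$
with codimension less than $n-1$. As $n-1 \geq r$, Lemma \ref{ineq} gives a matrix of $\calV$ that has rank $r$ even without its $i$-th row.

Suppose now that $\dim R_i \geq r-1$ for all $i$, and take a matrix of $\calV$, with rows $a_1,\dots,a_n$.
Since $0 \notin \calV$, fact (a) shows that $a_i \notin R_i$ for some $i$; permuting the rows, we may assume that $a_r \notin R_r$.
Then each set $a_i+R_i$ spans a space of dimension at least $r-1$, and $a_r+R_r$ spans a space of dimension $r$.
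Hence, for $i=1,\dots,r$ in turn, we can pick a row in $a_i+R_i$ outside the span of the $i-1$ rows already picked.
By (a), these are the first $r$ rows of a matrix of $\calV$.
\end{proof}

\subsection{Proof of Theorem \ref{low}}

\begin{lemma}\label{row}
Let $k \geq 1$, and let $\calW$ be an affine subspace of $\Mat_k(\K)$ made of invertible matrices. Then $R_i(\calW)=\{0\}$ for some $i$.
\end{lemma}

\begin{proof}
Otherwise, choose a non-zero $u_i \in R_i(\calW)$ for each $i$, and a matrix of $\calW$, with rows $a_1,\dots,a_k$. The polynomial
$$P(t_1,\dots,t_k):=\det \begin{bmatrix} a_1+t_1u_1 \\ \vdots \\ a_k+t_ku_k \end{bmatrix}$$
has degree at most $1$ in each variable, and by (a) it has no zero in $\K^k$. It is therefore a non-zero constant.
For if $P$ had a non-constant monomial, we could take one of least degree, set the variables absent from it to $0$ and all but one of the others to $1$,
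and obtain a polynomial $P(0)+ct$ with $c \neq 0$, which has a root in $\K$.

Yet $P$ has a zero over the field $\K(x_1,\dots,x_k)$ of rational functions. Let $X$ be the column of the indeterminates $x_j$.
Then $u_iX \neq 0$, and for $t_i:=-(a_iX)/(u_iX)$ the above matrix annihilates $X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We use induction on $k$, for all sizes of matrices at once. The case $k=0$ is trivial, so let $k \geq 1$.
Up to equivalence, some matrix of $\calV$ vanishes outside the upper-left $k \times k$ block.
By (c), the matrices of $\calV$ with this property form an affine subspace $\calW$ of $\Mat_k(\K)$ with $\codim \calW \leq \codim \calV$.
They are invertible, because $k$ is the least rank. Delete the row given by Lemma \ref{row}.
By (b), we get an affine subspace of codimension $\codim \calW-k$, in which all the matrices have rank $k-1$. Hence
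\[
\codim \calV \geq \codim \calW \geq k+\binom{k}{2}=\binom{k+1}{2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Assume that some non-zero linear form $\lambda$ on $V$ vanishes at all the rank $r$ matrices of $V$, and set
$$\calV:=\{M \in V : \; \lambda(M)=1\}.$$
This affine subspace contains neither $0$ nor any rank $r$ matrix, and its codimension is $\codim V+1$.
As this is less than $\binom{r+2}{2}$, Theorem \ref{low} gives a matrix $A \in \calV$ of rank at most $r$.

Up to equivalence, $A$ vanishes outside the first $r$ columns. By (c), the matrices of $\calV$ with this property form an affine subspace of $\Mat_{n,r}(\K)$
with codimension at most $\codim V+1 \leq n$. It does not contain $0$, and $r<p \leq n$.
By Proposition \ref{full} it contains a rank $r$ matrix, which is absurd. \qed

\section{The companion results}\label{complements}

\begin{Rem}[Sharpness, \cite{dSP}]
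Let $n \geq p>r$. The matrices whose upper-left $(r+1) \times (r+1)$ block is upper triangular with equal diagonal entries
form a linear subspace of codimension $\binom{r+2}{2}-1$. Its rank $r$ matrices have these diagonal entries zero, so they do not span it.
Setting these entries to $1$ shows that Theorem \ref{low} is sharp for $k=r+1$.
\end{Rem}

\begin{Rem}[The generalized Gerstenhaber theorem, \cite{dSP,Quinlan}]
Let $V$ be a linear subspace of $\Mat_n(\K)$ in which no matrix has a non-zero eigenvalue in $\K$.
All the matrices of $I_n+V$ have rank $n$, so Theorem \ref{low} gives $\dim V \leq n^2-\binom{n+1}{2}=\binom{n}{2}$.
\end{Rem}

There remains Theorem 3 of \cite{dSP}.

\begin{theo}\label{comb}
Let $n \geq p \geq r \geq 1$, and let $V$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\codim V<n$.
Exclude the case where $n=p=r=\#\K=2$ and $\codim V=1$.
Then the span of the rank $r$ matrices of $V$ contains every $A \in V$ of rank at most $r$.
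\end{theo}

\begin{proof}
If not, choose a linear form $\lambda$ on $V$ that vanishes on this span and has $\lambda(A)=1$, and define $\calV$ as in Section \ref{end}.
When $r<n$, the last paragraph of that section gives a contradiction.

When $r=p=n$, we must find an invertible matrix in $\calV$; here we follow arguments of \cite{dSPSchur}.
By Lemma \ref{ineq} we may assume that $\codim \calV=n$, so that $(n,\#\K) \neq (2,2)$.
The second case in the proof of Proposition \ref{full} is also valid for $r=n$, so we may assume that $\codim R_n \geq 2$.

If $R_n \neq \{0\}$, then up to equivalence $(0,\dots,0,1) \in R_n$. Deleting the last row and then the last column leaves codimension at most $n-2$,
so by Lemma \ref{ineq} some $M \in \calV$ has an invertible upper-left $(n-1) \times (n-1)$ block.
Adding $1$ to its $(n,n)$ entry keeps it in $\calV$ and changes its determinant. One of the two matrices is thus invertible.

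If $R_n=\{0\}$, then by (b) deleting the last row is a bijection from $\calV$ onto $\Mat_{n-1,n}(\K)$.
For $N \in \Mat_{n-1}(\K)$, the preimage of $\begin{bmatrix} N & 0 \end{bmatrix}$ has determinant $g(N)\det N$,
where its $(n,n)$ entry $g(N)$ is an affine function of $N$. The preimage of $0$ is non-zero, so after permuting the columns we may assume that $g(0) \neq 0$.
If $n \geq 3$, Lemma \ref{ineq} gives an invertible $N$ with $g(N)=g(0)$.
If $n=2$, then $g$ has at most one zero and $\#\K \geq 3$, so $g(N) \neq 0$ for some $N \neq 0$.
\end{proof}

\end{document}
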